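\documentclass[11pt]{amsart}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{quest}[lem]{Question}
\newtheorem*{thmi}{Theorem}
\newtheorem*{exmi}{Example}
\numberwithin{equation}{section}

\title[Convex diagrams and coordinates on $\Hilb^n(\A^2)$]{Convex diagrams and global coordinates on the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
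The Hilbert scheme of $n$ points in the plane is covered by charts $U_\lambda$ indexed by Young diagrams, also known as planar border basis schemes. Haiman found $2n$ functions on $U_\lambda$ which are local coordinates at the monomial ideal. We prove that they identify the whole chart with $\A^{2n}$ if and only if $\lambda$ is convex, and that otherwise the map they define is not even \'etale. Using biliaison, we then show that $U_\lambda$ is an affine space for a larger class of diagrams, described by linear inequalities on the row lengths. All results hold over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\Hilb^n(\A^2)$ parametrizes ideals of colength $n$ in $\kk[x,y]$. It is a smooth variety of dimension $2n$, and it has a standard atlas. A \emph{diagram} is a finite set $\lambda$ of monomials closed under taking divisors. If $|\lambda|=n$, the chart $U_\lambda$ consists of the ideals $I$ for which $\lambda$ is a basis of $\kk[x,y]/I$.
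\medskip

The Gr\"obner cells inside these charts are affine spaces with explicit coordinates, see \cite{ES88,CV08}. The charts themselves are less well understood. On $U_\lambda$ every monomial $m$ has an expansion
\[ m\equiv\sum_{s\in\lambda}c^m_s\,s \pmod I. \]
Let $r_i$ be the last box in row $i$ of $\lambda$, and let $t_j$ be the top box in column $j$. Haiman \cite{Hai98} proved that the $2n$ coefficients
\[ p_{ij}=c^{\,yt_j}_{r_i},\qquad q_{ij}=c^{\,xr_i}_{t_j},\qquad x^jy^i\in\lambda, \]
are local coordinates at the monomial ideal of the chart. They define a morphism
\[ \eps_\lambda\colon U_\lambda\longrightarrow\A^{2n}. \]
The charts are not affine spaces in general, as is noted for instance in \cite{CO18}, so $\eps_\lambda$ cannot always be an isomorphism.
\medskip

The problem of finding global coordinates on $U_\lambda$ was taken up by Huibregtse \cite{Hui02}, who gave presentations of the coordinate rings and sufficient conditions for $U_\lambda\cong\A^{2n}$. Kreuzer, Long and Robbiano \cite{KLR22} study when $2n$ of the coefficients can serve as coordinates, as a case of their problem of optimal separating re-embeddings. The survey \cite{Rob26} describes the present state of the subject. Such coordinates are known for rectangles and for simplicial diagrams \cite[\S4.3, \S6.2]{Rob26}. Kreuzer and Robbiano also proved that over a perfect field $U_\lambda$ is an affine space if $\lambda$ is \emph{MaxDeg}, meaning that no monomial of $\lambda$ has larger degree than a monomial outside $\lambda$ \cite[\S6.1]{Rob26}. That proof depends on a non-negative grading of the coordinate ring and on the completion of unimodular matrices.
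\medskip

These results are sufficient conditions for particular families. For Haiman's coordinates we give the complete answer. Identify monomials with lattice points, and call $\lambda$ \emph{convex} if it contains every lattice point of its convex hull.

\begin{thmi}[Theorems \ref{convex} and \ref{nonconvex}]
For a diagram $\lambda$ the following are equivalent.
\begin{enumerate}
\item $\lambda$ is convex.
\item $\eps_\lambda\colon U_\lambda\to\A^{2n}$ is an isomorphism.
\item $\eps_\lambda$ is \'etale.
\end{enumerate}
\end{thmi}

The inverse of $\eps_\lambda$ is explicit. One solves a triangular system of quadratic equations and takes the maximal minors of a Hilbert--Burch matrix. For a general convex diagram no positive weights on $x,y$ grade the coordinate ring non-negatively. We use instead the height of a monomial above the boundary of the convex hull. The equations are not homogeneous for this height, but convexity gives the error the right sign.

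For a non-convex diagram the ramification occurs away from the monomial ideal.

\begin{exmi}[Example \ref{Lshape}]
Let $\lambda=\{1,x,x^2,y,y^2\}$ and $\omega^2+\omega+1=0$. Then $\eps_\lambda$ is ramified at the ideal $(xy-x^2-\omega y^2)+(x,y)^3$.
\end{exmi}

Some non-convex charts have global coordinates of another kind. Write $\lambda_0\geq\dots\geq\lambda_{h-1}>0$ for the row lengths.

\begin{thmi}[Theorem \ref{cells}]
Suppose that
\begin{equation}\label{star}
\lambda_j+\lambda_l\geq\lambda_i+\lambda_k-1
\quad\text{whenever}\quad 0\leq i\leq j,l<k<h,\quad i+k=j+l+1. \tag{$*$}
\end{equation}
Then $U_\lambda\cong\A^{2n}$.
\end{thmi}

Condition \eqref{star} holds for all convex diagrams, and for all diagrams which are MaxDeg with respect to some positive weights on $x$ and $y$. So the theorem contains that of Kreuzer and Robbiano. Its proof needs neither a perfect field nor unimodular completion. We do not claim that \eqref{star} is necessary, and we do not classify all charts which are abstractly affine spaces, see Question \ref{quest}.
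\medskip

Section \ref{prelim} fixes notation. In Section \ref{HB} we write down a Hilbert--Burch matrix for the universal ideal over $U_\lambda$, and in Section \ref{secconvex} we eliminate its superfluous entries for convex $\lambda$. Section \ref{failure} proves the converse: two reduction steps lead to a family of triangles, for which we construct a tangent vector killed by $d\eps_\lambda$. The second theorem is proved in Section \ref{biliaison}, and Section \ref{scope} discusses its scope.

\section{Preliminaries}\label{prelim}

Let $\kk$ be a field and $S=\kk[x,y]$. Throughout, $\lambda$ is a diagram with $n\geq1$ elements, called \emph{boxes}. The monomial $x^jy^i$ lies in row $i$ and column $j$. The diagram has $h$ rows and $w$ columns, with \emph{row ends} $r_0,\dots,r_{h-1}$ and \emph{column tops} $t_0,\dots,t_{w-1}$. Exchanging $x$ and $y$ transposes $\lambda$ and exchanges the $p$'s with the $q$'s.

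For a $\kk$-algebra $A$, the set $U_\lambda(A)$ consists of the ideals $I\subset A[x,y]$ whose quotient is free with basis $\lambda$. The scheme $U_\lambda$ is affine and open in $\Hilb^n(\A^2)$. Its coordinate ring is generated by the entries of the matrices $X,Y$ of multiplication by $x,y$ \cite[\S2]{Hai98}. By Fogarty's theorem \cite{Fog68} it is smooth and geometrically irreducible of dimension $2n$.

Put $c^m_s=0$ if $s$ has a negative exponent. Multiplying the expansion of $m$ by $x$ or $y$ gives, for $s\in\lambda$,
\begin{equation}\label{moves}
c^{xm}_s=c^m_{s/x}+\sum_i c^m_{r_i}c^{xr_i}_s,\qquad
c^{ym}_s=c^m_{s/y}+\sum_j c^m_{t_j}c^{yt_j}_s.
\end{equation}

\begin{defi}
For all $0\leq i<h$ and $0\leq j<w$ put $p_{ij}=c^{yt_j}_{r_i}$ and $q_{ij}=c^{xr_i}_{t_j}$. These variables are \emph{inner} if $j<\lambda_i$ and \emph{outer} if $j\geq\lambda_i$. The components of $\eps_\lambda$ are the inner variables.
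\end{defi}

\begin{thm}[{Haiman, \cite[\S2]{Hai98}}]\label{haiman}
The map $\eps_\lambda$ is \'etale at the monomial ideal of $U_\lambda$.
\end{thm}

Haiman's proof uses only the linear parts of \eqref{moves}, so it is valid over any field.

The tangent space at a $\kk$-point $I$ is $\Hom_S(I,S/I)$. Up to sign, the value of $dc^m_s$ on a tangent vector $\phi$ is the coefficient of $s$ in
\begin{equation}\label{diff}
\phi\Bigl(m-\sum_{u\in\lambda}c^m_u\,u\Bigr)\in S/I.
\end{equation}

A box $u$ is a \emph{rim box} if $xyu\notin\lambda$. There is one on each diagonal meeting $\lambda$, hence $h+w-1$ in all. For a rim box $u$:
\begin{enumerate}
\item[(R1)] either $u$ is a row end, or $xu$ is a column top;
\item[(R2)] either $u$ is a column top, or $yu$ is a row end.
\end{enumerate}

\section{A linear Hilbert--Burch matrix}\label{HB}

In this section $\lambda$ is arbitrary. We show that the inner and outer variables together generate the coordinate ring $A$ of $U_\lambda$. This reduction to the so-called exposed coefficients is known, see \cite{Hui02,KLR22} and \cite[\S4.3]{Rob26}. We include a proof because it supplies the matrix.

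Let $A\lambda$ be the $A$-span of $\lambda$. For $u\in A\lambda$ put $F(u)=xu-Xu$ and $G(u)=yu-Yu$ in $A[x,y]$. The polynomials $f_i=F(r_i)$ and $g_j=G(t_j)$ generate the universal ideal. The map $F$ vanishes on boxes other than row ends, and $G$ on boxes other than column tops. Since $XY=YX$,
\begin{equation}\label{syz}
xG(u)-yF(u)+F(Yu)-G(Xu)=0.
\end{equation}
For a rim box $u$, properties (R1) and (R2) give
\[
F(Yu)=\begin{cases}\sum_i p_{ij}f_i&\text{if }u=t_j,\\ f_i&\text{if }yu=r_i,\end{cases}
\qquad
G(Xu)=\begin{cases}\sum_j q_{ij}g_j&\text{if }u=r_i,\\ g_j&\text{if }xu=t_j.\end{cases}
\]

\begin{defi}
Let $M_\lambda$ be the $(h+w)\times(h+w-1)$ matrix whose rows are indexed by the $f_i$ and $g_j$, and whose columns are the syzygies \eqref{syz} of the rim boxes.
\end{defi}

\begin{exm}
For $\lambda=\{1,x,y\}$, with rows $g_0,f_1,g_1,f_0$ and columns $y,1,x$,
\[
M_\lambda=\begin{pmatrix}
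x-q_{10}&0&-q_{00}\\
p_{10}-y&1&p_{11}\\
-q_{11}&-1&x-q_{01}\\
p_{00}&0&p_{01}-y
\end{pmatrix}.
\]
\end{exm}

\begin{lem}\label{minors}
Up to sign, the $f_i$ and $g_j$ are the maximal minors of $M_\lambda$. Hence the $2hw$ variables $p_{ij},q_{ij}$ generate $A$.
\end{lem}
\begin{proof}
Let $\Delta$ be the minor omitting the row $g_0$. The variable $y$ occurs in $M_\lambda$ only in the positions $(f_i,r_i)$. So $\deg_y\Delta\leq h$, and up to sign the coefficient of $y^h$ is the determinant of the submatrix with rows $g_1,\dots,g_{w-1}$ and columns $t_1/x,\dots,t_{w-1}/x$. In this submatrix the column $t_j/x$ has the entry $-1$ in row $g_j$, possibly $x$ in row $g_{j-1}$, and zeros elsewhere. Thus $\pm\Delta$ is monic in $y$ of degree $h$.

In particular $M_\lambda$ has maximal rank. Its vector of signed minors is therefore a multiple of $(f_i,g_j)$ by a rational function. Over the fraction field of $A$, the $f_i$ and $g_j$ generate an ideal of finite colength, so they have no common factor. Hence the multiplier is a polynomial in $x,y$. As $g_0$ is also monic in $y$ of degree $h$, the multiplier is $\pm1$. Finally, the coefficients of the $f_i$ and $g_j$ give all non-constant entries of $X$ and $Y$.
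\end{proof}

\section{Convex diagrams}\label{secconvex}

We now eliminate the outer variables. Two special cases of \eqref{moves} have quadratic parts involving only the $p$'s and $q$'s:
\begin{align}
c^{\,xyt_j}_{t_{j'}}&=c^{\,yt_j}_{t_{j'}/x}+\sum_i p_{ij}q_{ij'},\label{H}\\
c^{\,xyr_i}_{r_{i'}}&=c^{\,xr_i}_{r_{i'}/y}+\sum_j q_{ij}p_{i'j}.\label{V}
\end{align}
For a convex diagram these will suffice.

Let $\lambda$ be convex. The upper boundary of its convex hull is the graph of a concave function $\varphi$ on $[0,w-1]$. Extend $\varphi$ to the right linearly, with a sufficiently negative slope, and put
\[ v(x^jy^i)=i-\varphi(j),\qquad \sigma(m)=v(xm)-v(m). \]
Then $m\in\lambda$ if and only if $v(m)\leq0$, and $v(ym)=v(m)+1$. The number $\sigma(m)$ depends only on the column of $m$, and is a non-decreasing function of that column.

\begin{defi}
For $m\notin\lambda$ and $s\in\lambda$, the \emph{weight} of $c^m_s$ is the positive number $v(m)-v(s)$.
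\end{defi}

\begin{lem}\label{walk}
Let $\lambda$ be convex and let $z$ be an outer variable. Then $z=z_0+\sum\pm pq$, where $z_0$ is zero or an inner variable, and every outer variable in the sum has smaller weight than $z$.
\end{lem}
\begin{proof}
We translate $z$ along the rim using \eqref{H} and \eqref{V}. At each stage we have a coefficient $c^m_s$ such that $m/(xy)$ and $s$ are rim boxes and
\begin{equation}\label{inv}
v(m)<v(xys).
\end{equation}
We stop at an inner variable, or when $s$ acquires a negative exponent and the coefficient is zero.
\medskip

Suppose first that $z=q_{ij}$, so $m=xr_i$ and $s=t_j$. The column of $m$ is at most that of $s$, and translations preserve this. Inequality \eqref{inv} holds because $v(xr_i)\leq\sigma(r_i)\leq\sigma(t_j)<v(xyt_j)$. By (R1), at any stage we are in one of four cases, for suitable indices.
\begin{itemize}
\item $m=yt_j$ and $s=r_i$. Then $c^m_s=p_{ij}$ is inner.
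\item $m=yt_j$ and $s=t_{j'}/x$, where $j<j'$. Use \eqref{H} to pass to $(xm,xs)$. Since $\sigma(m)\leq\sigma(s)\leq\sigma(xs)$, the weight does not increase and \eqref{inv} persists.
\item $m=xyr_i$ and $s=r_{i'}$. Use \eqref{V} to pass to $(m/y,s/y)$. This preserves the weight and \eqref{inv}.
\item $m=xyr_i$ and $s=t_{j'}/x$. Then $v(m)>1\geq v(xys)$, which \eqref{inv} excludes.
\end{itemize}

Suppose next that $z=p_{ij}$, so $m=yt_j$ and $s=r_i$. Now the column of $s$ is smaller than that of $m$, and \eqref{inv} holds because $v(yt_j)\leq1<v(xyr_i)$. By (R2) there are again four cases.
\begin{itemize}
\item $m=xr_i$ and $s=t_j$. Then $c^m_s=q_{ij}$ is inner.
\item $m=xyt_j$ and $s=t_{j'}$, where $j'\leq j$. Use \eqref{H} to pass to $(m/x,s/x)$. If $j'>0$, then $\sigma(m/x)\geq\sigma(s)\geq\sigma(s/x)$, so the weight does not increase and \eqref{inv} persists.
\item $m=xr_i$ and $s=r_{i'}/y$. Use \eqref{V} to pass to $(ym,ys)$. This preserves the weight and \eqref{inv}.
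\item $m=xyt_j$ and $s=r_{i'}/y$. Then $v(m)>\sigma(t_j)\geq\sigma(s)\geq v(xys)$, which \eqref{inv} excludes.
\end{itemize}
In either situation $s$ moves along the rim in a fixed direction, so the process ends.
\medskip

It remains to inspect the products. In \eqref{V} the weights of the two factors add up to the weight of the current coefficient. In \eqref{H} the weights of $p_{ij}$ and $q_{ij'}$ add up to
\[ v(yt_j)-v(t_{j'})+\sigma(r_i). \]
The weight of the current coefficient is the same expression with $\sigma(r_i)$ replaced by $\sigma(t_{j'}/x)$ if $j<j'$, and by $\sigma(t_j)$ if $j'\leq j$. If one of the two factors is outer, then the column of $r_i$ is smaller than $\max(j,j')$. So the sum of the two weights is at most the current weight, which is at most the weight of $z$. Weights are positive, hence each factor has strictly smaller weight than $z$.
\end{proof}

\begin{thm}\label{convex}
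If $\lambda$ is convex, then $\eps_\lambda$ is an isomorphism.
\end{thm}
\begin{proof}
There are finitely many outer variables. By Lemma \ref{walk} and induction on the weight, each of them is a polynomial in the inner ones. By Lemma \ref{minors}, $\eps_\lambda$ is a closed immersion. Since $\dim U_\lambda=2n$, it is an isomorphism.
\end{proof}

In the language of \cite{KLR22}, the border basis scheme of every convex diagram has an optimal separating re-embedding.

\begin{exm}
The diagram with rows $(4,4,2)$ is convex. It is not a rectangle, and it is not MaxDeg for any positive weights. The proof of Lemma \ref{walk} gives
\[
q_{23}=p_{12},\qquad p_{22}=q_{21},\qquad
q_{22}=p_{13}-\sum_{i=0}^2p_{i2}q_{i3},\qquad
p_{23}=q_{20}+\sum_{i=0}^2p_{i2}q_{i1}.
\]
After these substitutions, the maximal minors of the $7\times6$ matrix $M_\lambda$ define the universal family over $U_\lambda=\A^{20}$.
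\end{exm}

\section{Non-convex diagrams and ramification}\label{failure}

In this section we prove the converse. \'Etaleness is unaffected by field extension, so we assume that $\kk$ is algebraically closed. We begin with two operations which shrink the diagram and preserve \'etaleness. Both have transposed versions.

\begin{lem}\label{column}
Let $w\geq2$ and $\lambda'=\{m: xm\in\lambda\}$. If $\eps_\lambda$ is \'etale, then so is $\eps_{\lambda'}$.
\end{lem}
\begin{proof}
For $I'\in U_{\lambda'}(A)$ let $g=y^h-\sum_{s\in\lambda'}c^{y^h}_ss\in I'$, and put $I=xI'+(g)$. As $g$ is monic in $y$, we have $(I:x)=I'$. The exact sequence
\[ 0\to A[x,y]/I'\xrightarrow{\ x\ }A[x,y]/I\to A[y]/(g(0,y))\to0 \]
shows that $I\in U_\lambda(A)$. This defines a monomorphism $\iota\colon U_{\lambda'}\to U_\lambda$.

The expansion of $xm$ modulo $I$ is $x$ times the expansion of $m$ modulo $I'$. Thus the inner variables with $j\geq1$ pull back to those of $\lambda'$, and the $q_{i0}$ pull back to zero. The $p_{i0}$ also pull back to zero, since $\lambda'$ contains no row end of $\lambda$. Therefore $\eps_\lambda\circ\iota=(\eps_{\lambda'},0)$, and $\eps_{\lambda'}$ is unramified. Its source and target are smooth of the same dimension, so it is \'etale.
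\end{proof}

The second operation sends one point to infinity.

\begin{lem}\label{box}
Let $h\geq2$, $\lambda_0\geq\lambda_1+2$ and $\lambda'=\lambda\setminus\{x^{w-1}\}$. If $\eps_\lambda$ is \'etale, then so is $\eps_{\lambda'}$.
\end{lem}
\begin{proof}
Put $z=x^{w-1}$. Unbarred letters will denote coefficients for $\lambda'$, and barred letters coefficients for $\lambda$. Let $G_m=m-\sum_{s\in\lambda'}c^m_ss$. We work on $U_{\lambda'}\times\A^2$, with coordinates $(\tau,\eta)$ on the second factor, and put $P=(1/\tau,\eta)$.

Consider the open set where $\tau\neq0$ and $G_z(P)\neq0$. There $P$ lies outside the subscheme, so adding $P$ to the subscheme is an \'etale map to $\Hilb^n(\A^2)$. It lands in $U_\lambda$ and is given by
\[ \bar c^{\,m}_z=G_m(P)/G_z(P),\qquad \bar c^{\,m}_s=c^m_s-\bar c^{\,m}_z\,c^z_s\quad(s\in\lambda'). \]
We have $G_z(P)=\tau^{1-w}(1+O(\tau))$, and $x^{w-2}$ is the only box of $\lambda'$ in column $w-2$. Hence, near the divisor $D=\{\tau=0\}$, the inner variables of $\lambda$ satisfy
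\begin{align*}
\rho:=\bar q_{0,w-1}&=\tau^{-1}(1+O(\tau)),& \bar p_{0,w-1}&=\eta+O(\tau),\\
\bar q_{0j}/\rho&=-q_{0j}+O(\tau),& \rho\,\bar p_{0j}&=\delta_{j,w-2}\,\eta-p_{0j}+O(\tau)&&(j\leq w-2),\\
\bar q_{ij}&=q_{ij}+O(\tau),& \bar p_{ij}&=p_{ij}+O(\tau)&&(i\geq1).
\end{align*}
Let $\Theta$ be the map to $\A^{2n}$ whose components are the left-hand sides, with $\rho$ replaced by $1/\rho$. It is regular on a neighbourhood of $D$. On a small enough neighbourhood it is \'etale outside $D$, because we have composed an \'etale map with an automorphism of $\{\rho\neq0\}\subset\A^{2n}$.

By the formulas, $\Theta$ is \'etale at $(I',0,\eta)\in D$ if and only if $\eps_{\lambda'}$ is \'etale at $I'$. The zero locus of the Jacobian of $\Theta$ has pure codimension one and is contained in the irreducible divisor $D$. By Theorem \ref{haiman} it is not all of $D$, so it is empty.
\end{proof}

Next we find the diagrams which these operations cannot shrink further. They are closely related to the minimal non-convex words of Proven\c{c}al \cite{Pro11}.

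\begin{lem}\label{minimal}
Let $\lambda$ be non-convex. Suppose that each operation of Lemmas \ref{column} and \ref{box}, and each transposed operation, gives a convex diagram whenever it applies. Then there are coprime $a,b\geq1$ and $\ell\geq2$ such that, with $\deg x=a$ and $\deg y=b$,
\begin{equation}\label{triangle}
\lambda=\{m:\deg m<\ell ab\}\cup\{y^{\ell a},x^{\ell b}\}.
\end{equation}
\end{lem}
\begin{proof}
Call a pair of boxes \emph{bad} if some monomial $m\notin\lambda$ is coordinatewise at most a point of the segment joining them. A diagram is non-convex exactly when it has a bad pair. The two boxes of a bad pair are incomparable under divisibility.

Let $s,s'$ be a bad pair with $s$ on the upper left, and let $m$ be a witness. Since $m$ does not divide $s$, it lies strictly to the right of $s$. If $x$ divided $s$, then $s/x,s'/x$ would be bad for the diagram of Lemma \ref{column}. So $s$ lies in column $0$, and likewise $s'$ lies in row $0$. It follows that $ys'\notin\lambda$, as otherwise $s,ys'$ would be a bad pair with no box in row $0$. If $xs'\in\lambda$, then the operation of Lemma \ref{box} applies and keeps the bad pair. Hence $s'=x^{w-1}$, and likewise $s=y^{h-1}$. In particular there is only one bad pair.

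Choose coprime weights $a,b$ giving $s$ and $s'$ the same degree $d=\ell ab$. If another box $u$ had degree at least $d$, then $s,u$ or $u,s'$ would be bad. So all other boxes have degree less than $d$.

Suppose that some $m=x^jy^i\notin\lambda$ has degree less than $d$, and choose it of minimal degree. If $m^2/s$ or $m^2/s'$ is a monomial, then it has smaller degree than $m$, so it is a box. It then forms a second bad pair with $s$ or $s'$, with midpoint $m$. Otherwise $2i<h-1$ and $2j\leq w-2$, and $s,s'/x$ is a second bad pair. This contradiction proves \eqref{triangle}. Finally $\ell\geq2$, since for $\ell=1$ the diagram \eqref{triangle} is convex.
\end{proof}

\begin{lem}\label{vector}
If $\lambda$ has the form \eqref{triangle} with $\ell\geq2$, then $\eps_\lambda$ is not \'etale.
\end{lem}
\begin{proof}
Put $d=\ell ab$, $e=a+b-1$, $\nu=x^b/y^a$ and $m_k=y^{\ell a}\nu^k$ for $k\in\Z$. The monomials of degree $d$ are $m_0,\dots,m_\ell$. For scalars $\alpha_k,\beta_k$, let $I\in U_\lambda$ be the ideal spanned by all monomials of degree greater than $d$ and by
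\[ \gamma_k=m_k-\alpha_km_\ell-\beta_km_0,\qquad 0<k<\ell. \]
We look for elements $E_k,F_k\in S_d$, for $0\leq k<\ell$, such that $E_0=m_\ell$ and
\begin{enumerate}
\item[(a)] $E_k\in\langle m_1,\dots,m_k,m_\ell\rangle$ and $F_k\in\langle m_0,m_{k+1},\dots,m_{\ell-1}\rangle$;
\item[(b)] $E_k-F_k\in I$;
\item[(c)] $E_k-\beta_kE_0=\nu\,(F_{k-1}-\alpha_kF_{\ell-1})$ for $0<k<\ell$.
\end{enumerate}
If $\ell\geq3$, take $\alpha_{\ell-1}=1$, $\beta_1=-1$, $E_0=m_\ell$, $F_0=m_{\ell-1}$, and let all remaining data be zero. If $\ell=2$, choose $\omega$ with $\omega^2+\omega+1=0$ and take
\[ \alpha_1=1,\quad\beta_1=\omega,\quad E_0=m_2,\quad F_0=m_1-\omega m_0,\quad E_1=\omega^2(m_1-m_2),\quad F_1=m_0. \]
In the latter case $E_0-F_0=-\gamma_1$, $E_1-F_1=\omega^2\gamma_1$, and both sides of (c) equal $\omega^2m_1+m_2$. Put $E_k=F_k=0$ for $k<0$ and for $k\geq\ell$.
\medskip

We turn these data into a tangent vector. Define Laurent monomials $u_0=1,u_1,\dots,u_{a+b}$ by
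\[ u_{i+1}=xu_i\ \text{ if }\deg u_i<b,\qquad u_{i+1}=u_i/y\ \text{ otherwise}. \]
Each step adds $a$ to the degree modulo $a+b$. So the degrees of $u_0,\dots,u_{a+b-1}$ run once through $0,\dots,e$. Moreover $u_1=x$, $u_{a+b-1}=y\nu$ and $u_{a+b}=\nu$. Let $\theta=u_\kappa$ be the term of degree $e$. Then $u_{\kappa-1}=\theta/x$ and $u_{\kappa+1}=\theta/y$.

Every monomial of degree in $(d,d+e]$ is uniquely of the form $m_ku_i$ with $0<i<a+b$. Define a linear map $\phi\colon I\to S/I$ of degree $-e$, zero in degrees above $d+e$, by
\[
\phi(\gamma_k)=\frac{E_k-\beta_kE_0}{\theta},\qquad
\phi(m_ku_i)=\begin{cases}E_ku_i/\theta&\text{if }i\leq\kappa,\\ F_ku_i/\theta&\text{if }i\geq\kappa.\end{cases}
\]
The right-hand sides are polynomials, because $x^b$ divides $E_k$ and $y^a$ divides $F_k$. The two formulas for $i=\kappa$ agree by (b). The map is non-zero, since $\phi(m_0\theta)=m_\ell$.

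We claim that $\phi$ is $S$-linear. Only products of degree at most $d+e$ need checking, since $S/I$ vanishes above degree $d$. If $xm_ku_i$ has such a degree, then it equals $m_ku_{i+1}$. If $ym_ku_i$ has such a degree, then it equals $m_ku_{i-1}$. In both cases the same formula applies to both monomials. Finally
\[ \phi(x\gamma_k)=(E_k-\beta_kE_0)\,x/\theta=x\phi(\gamma_k),\qquad
\phi(y\gamma_k)=(F_{k-1}-\alpha_kF_{\ell-1})\,y\nu/\theta=y\phi(\gamma_k), \]
where the last equality is (c).
\medskip

It remains to check, using \eqref{diff}, that $dc^m_s(\phi)=0$ for each inner variable $c^m_s$. We may assume that $\deg m-\deg s=e$.

For an inner $p$-variable, $m/y$ is a box and $xs$ is not. Thus $\deg m\leq d+b$ and $\deg s\geq d-a$, and one of these is an equality. There are three possibilities.
\begin{itemize}
\item $m=ym_0$. Then $\phi(m)=0$.
\item $m=ym_\ell$. Then $s=m_\ell$, while $\phi(m)$ is a multiple of the box $m_0y\nu/\theta\neq m_\ell$.
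\item $s=m_l/x$ with $0<l<\ell$, and $m=m_k\theta/x$. The column of $m$ is at most that of $s$, so $k<l$. The element \eqref{diff} is $E_k/x$ if $b>1$, and $(E_k-\beta_kE_0)/x$ if $b=1$. By (a) it does not involve $s$.
\end{itemize}
For an inner $q$-variable the possibilities are as follows.
\begin{itemize}
\item $m=xm_\ell$. Then $\phi(m)=0$.
\item $m=xm_0$. Then $s=m_0$, while $\phi(m)$ is the box $m_\ell x/\theta\neq m_0$.
\item $s=m_l/y$ with $0<l<\ell$, and $m=m_k\theta/y$. The column of $m$ exceeds that of $s$, so $k\geq l$. The element \eqref{diff} is $F_k/y$ if $a>1$, and $(F_k-\alpha_{k+1}F_{\ell-1})/y$ if $a=1$. By (a) it does not involve $s$.
\end{itemize}
So $\phi$ is a non-zero vector in the kernel of $d\eps_\lambda$ at $I$.
\end{proof}

\begin{thm}\label{nonconvex}
If $\eps_\lambda$ is \'etale, then $\lambda$ is convex.
\end{thm}
\begin{proof}
By Lemmas \ref{column} and \ref{box}, a counterexample with the fewest boxes satisfies the hypothesis of Lemma \ref{minimal}. This contradicts Lemma \ref{vector}.
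\end{proof}

\begin{exm}\label{Lshape}
For $a=b=1$ and $\ell=2$ we get $\lambda=\{1,x,x^2,y,y^2\}$. The ramification point constructed above is $(xy-x^2-\omega y^2)+(x,y)^3$.
\end{exm}

\section{Biliaison}\label{biliaison}

To treat non-convex diagrams we need other coordinates. The idea is to take the curve defined by the generator $f_{h-1}$ of the top row, and to replace the subscheme by a linearly equivalent divisor on this curve, up to points at infinity. This is a form of elementary biliaison, see \cite{Har07}. Condition \eqref{star} lets us normalize the linear equivalence at infinity, uniformly in families.

\begin{thm}\label{cells}
Suppose that $\lambda$ satisfies \eqref{star}. If $h\geq2$ and $\lambda'$ is obtained by deleting the top row, then
\[ U_\lambda\cong U_{\lambda'}\times\A^{2\lambda_{h-1}}. \]
Consequently $U_\lambda\cong\A^{2n}$.
\end{thm}

Put $e=h-1\geq1$ and $\mu=\lambda_e$. For a $\kk$-algebra $A$ let
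\[ R=A[x],\qquad O=A[[x^{-1}]],\qquad K=A((x^{-1})). \]
Let $P_j\subset R[y]$ consist of the polynomials of degree at most $j$ in $y$, and write $v_j$ for the coefficient of $y^j$ in $v$. The ideals in $U_\lambda(A)$ are exactly those of the form $W+(g)$, where $W$ is an $R$-submodule of $P_e$ and
\begin{equation}\label{ideal}
P_e=W\oplus A\lambda,\qquad g\text{ is monic in $y$ of degree }e+1,\qquad yW\subset W+Rg.
\end{equation}
Here $W$ is the intersection of the ideal with $P_e$. The same description applies to $\lambda'$, with $e-1$ in place of $e$.

Fix $f=\sum_{k\leq e}a_ky^k$, where $a_e\in R$ is monic of degree $\mu$ and $\deg a_k<\lambda_k$ for $k<e$. The algebra $\cE=K[y]/(f)$ has the $K$-basis $1,\dots,y^{e-1}$, so it contains $P_{e-1}$. Put
\[ \Lambda=\bigoplus_{i<e}x^{\lambda_i-1}y^i\,O\subset\cE. \]
In $\cE$ we have $x^jy^e\in\Lambda$ for $j<\mu$. Dividing the coefficient of $y^e$ by $a_e$, we conclude that
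\begin{equation}\label{kernel}
P_e\to\cE/\Lambda\ \text{ is surjective with kernel }\ Rf\oplus A\lambda.
\end{equation}

Let $\tau(u)$ be the coordinate of $u\in\cE$ at $y^{e-1}$, divided by $a_e$. For $0\leq j<e$ put $\zeta_j=\sum_{k>j}a_ky^{k-j-1}$. These elements are familiar from the theory of rings attached to binary forms \cite{BM72}. For $0\leq i<e$ we have in $\cE$
\begin{equation}\label{product}
\zeta_jy^i=\sum_{k>j}a_ky^{i+k-j-1}\quad(i\leq j),\qquad
\zeta_jy^i=-\sum_{k\leq j}a_ky^{i+k-j-1}\quad(i>j).
\end{equation}
Hence $\tau(\zeta_jy^i)=\delta_{ij}$, and the coordinates of $u\in\cE$ are the elements $\tau(u\zeta_j)$. Define
\[ N=\{u\in\cE:\tau(u\Lambda)\subset x^{-2}O\}=\bigoplus_{j<e}x^{-\lambda_j-1}\zeta_j\,O. \]
Condition \eqref{star} is used only in the following lemma.

\begin{lem}\label{group}
The set $1+N$ is a multiplicative group which preserves $\Lambda$.
\end{lem}
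\begin{proof}
The inclusion $N\Lambda\subset\Lambda$ holds if
\[ \deg a_k+\lambda_i-1\leq\lambda_j+\lambda_l,\qquad l=i+k-j-1, \]
for every term of \eqref{product}. In the first sum $i\leq j,l<k$, and in the second $k\leq j,l<i$. So the inequality follows from \eqref{star}.

The inequality is strict for $k<e$. For $k=e$ we have $l\geq i$. If $l=i$, then $j=e-1$ and it is strict again. Thus $N$ acts on $\Lambda/x^{-1}\Lambda$ by strictly triangular matrices, and $N^e\Lambda\subset x^{-1}\Lambda$. The first description of $N$ now gives $N^2\subset N$ and $N^{e+1}\subset x^{-1}N$. For $u\in N$ the geometric series for $(1+u)^{-1}$ therefore converges in $1+N$.
\end{proof}

\begin{lem}\label{interp}
Let $V\subset\cE$ be an $R$-submodule with $\cE=V\oplus\Lambda$, and let $\xi\colon V\to K/R$ be $R$-linear. There is a unique $u\in1+N$ such that $\tau(uv)\equiv\xi(v)$ modulo $R$ for all $v\in V$.
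\end{lem}
\begin{proof}
Let $b_i\in V$ be congruent to $x^{\lambda_i}y^i$ modulo $\Lambda$, for $i<e$. The $b_i$ form an $O$-basis of $x\Lambda$. So $\cE=\bigl(\bigoplus Rb_i\bigr)\oplus\Lambda$, and hence $V=\bigoplus Rb_i$. The map $u\mapsto(\tau(ub_i))_i$ identifies $N$ with $(x^{-1}O)^e\cong(K/R)^e$, which proves the claim.
\end{proof}

To see that certain elements of $\cE$ are polynomials we use B\'ezoutians. For $v\in R[y]$ and $0\leq j<e$ put
\[
B_j(v)=v\zeta_j-f\sum_{k>j}v_ky^{k-j-1}
=\zeta_j\sum_{k\leq j}v_ky^k-\Bigl(\sum_{k\leq j}a_ky^k\Bigr)\Bigl(\sum_{k>j}v_ky^{k-j-1}\Bigr).
\]
This polynomial belongs to the ideal $(v,f)$ and represents $v\zeta_j$ in $\cE$. If $v\in P_e$, then $B_j(v)\in P_{e-1}$. If $v$ is monic of degree $e+1$, then $B_j(v)\in-a_jy^e+P_{e-1}$.

\begin{proof}[Proof of Theorem \ref{cells}]
We view $\A^{2\mu}$ as the space of pairs $(a_e,z)$ of polynomials in $x$, with $a_e$ monic of degree $\mu$ and $\deg z<\mu$. We construct a morphism $\Phi\colon U_{\lambda'}\times\A^{2\mu}\to U_\lambda$ and a left inverse $\Psi$. All steps are functorial in $A$.
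\medskip

\emph{Construction of $\Phi$.} Given $(I',a_e,z)$, let $f$ be the element of $I'$ in $a_ey^e+A\lambda'$. Put $V'=I'\cap P_{e-1}$, and let $g'$ be the element of $I'$ in $y^e+A\lambda'$. Then $\cE=V'\oplus\Lambda$ and $I'\cap P_e=V'\oplus Rg'$. By Lemma \ref{interp} there is a unique $\phi\in1+N$ such that $\chi=\phi-y-z$ satisfies $\tau(\chi V')\subset R$.

For $v\in I'\cap P_e$ we have $B_j(v)\in V'$, so the coordinates $\tau(\chi B_j(v))$ of $\chi v$ lie in $R$. Thus $\chi v$ is represented by a unique $[\chi v]\in P_{e-1}$. Define an $R$-linear map
\[ T\colon I'\cap P_e\to P_{e+1},\qquad T(v)=(y+z)v+[\chi v]. \]
The polynomial $T(v)$ represents $\phi v$. Put $W=T(V')+Rf$ and $g=T(g')$. We verify \eqref{ideal}.

By Lemma \ref{group} we have $\cE=\phi V'\oplus\Lambda$, so \eqref{kernel} gives $P_e=W\oplus A\lambda$. The polynomial $g$ is monic of degree $e+1$, and the image of $T$ lies in $W+Rg$. We have $yf=T(f)-zf$. For $v\in V'$, the polynomial $yT(v)-T(yv)$ lies in $P_e$, vanishes in $\cE$, and has the coefficient $a_e\tau(\chi v)$ at $y^e$. It therefore equals $\tau(\chi v)f\in Rf$. Hence $yW\subset W+Rg$, and we set $\Phi(I',a_e,z)=W+(g)$.
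\medskip

\emph{Construction of $\Psi$.} Given $I=W+(g)$ as in \eqref{ideal}, let $f$ be the element of $I$ in $x^\mu y^e+A\lambda$. This determines $a_e$. By \eqref{kernel}, the image $V$ of $W$ in $\cE$ is isomorphic to $W/Rf$, and $\cE=V\oplus\Lambda$. Lemma \ref{interp} gives a unique $\psi\in1+N$ with
\begin{equation}\label{psi}
\tau(\psi v)\equiv v_e/a_e\pmod R\qquad\text{for all }v\in W.
\end{equation}
Applying \eqref{psi} to $B_j(v)$ shows that $V'=\psi V$ is contained in $P_{e-1}$. Applying it to $B_j(g)$ gives $\tau(\psi g\zeta_j)\equiv-a_j/a_e=\tau(y^e\zeta_j)$. So $\psi g$ is represented by a unique monic $g'\in R[y]$ of degree $e$.

By Lemma \ref{group} we have $\cE=V'\oplus\Lambda$, and hence $P_{e-1}=V'\oplus A\lambda'$. Let $v'=\psi v$ with $v\in W$. By \eqref{psi}, $v'_{e-1}\equiv v_e$ modulo $a_e$. After adding a multiple of $f$ to $v$, we may assume that $v'_{e-1}=v_e$. Then $yv-v_eg\in W$, and its product with $\psi$ is represented by $yv'-v_eg'\in P_{e-1}$. This shows that $yV'\subset V'+Rg'$, so $I'=V'+(g')$ belongs to $U_{\lambda'}(A)$.

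Let $z$ be the remainder of $g_e-g'_{e-1}$ modulo $a_e$. Replacing $g$ by $g+v$ with $v\in W$ replaces $g'$ by $g'+\psi v$, and changes neither $I'$ nor $z$. We set $\Psi(I)=(I',a_e,z)$.
\medskip

\emph{The composition.} Let $I=\Phi(I',a_e,z)$. Both constructions use the same $f$. For $v\in V'$ we have $T(v)_e=v_{e-1}=a_e\tau(v)$. So the element $\phi^{-1}\in1+N$ satisfies \eqref{psi}, and $\psi=\phi^{-1}$. Taking $g=T(g')$ we recover $V'$, $g'$ and $z$. Thus $\Psi\circ\Phi$ is the identity.

It follows that $\Phi$ is a closed immersion. Its source has dimension $2n$ and its target is integral of dimension $2n$, so it is an isomorphism. Condition \eqref{star} passes to $\lambda'$, and a single row is convex. The last statement follows by induction from Theorem \ref{convex}.
\end{proof}

\section{Where the criteria apply}\label{scope}

We finish by comparing the two theorems.

\begin{cor}
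Condition \eqref{star} holds, and so $U_\lambda\cong\A^{2n}$, if $\lambda$ is convex or if $\lambda$ is MaxDeg for some weights $\deg x=a>0$, $\deg y=b>0$.
\end{cor}
\begin{proof}
If $\lambda$ is convex, the right boundary of its convex hull gives a concave function $\varrho$ with $\lambda_i-1\leq\varrho(i)<\lambda_i$. For indices as in \eqref{star},
\[ \lambda_j+\lambda_l>\varrho(j)+\varrho(l)\geq\varrho(i)+\varrho(k-1)\geq\lambda_i+\lambda_k-2. \]
If $\lambda$ is MaxDeg, then $\deg(xr_j)+\deg(xr_l)\geq\deg r_i+\deg r_k$. This reads $a(\lambda_j+\lambda_l)\geq a(\lambda_i+\lambda_k-2)+b$.
\end{proof}

Theorem \ref{cells} also applies to diagrams which miss arbitrarily many lattice points of their convex hull.

\begin{exm}
Let $\lambda$ consist of $\delta\geq1$ rows of length $w$, followed by two rows of length $\mu\leq w-3$. If \eqref{star} failed, both rows $j,l$ would be short and row $i$ would be long. This forces $k\geq\delta+2=h$, which is impossible. So $U_\lambda\cong\A^{2n}$.

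The monomial $x^\mu y^\delta\notin\lambda$ lies in the interior of the convex hull. Hence $\lambda$ is not MaxDeg for any positive weights, and by Theorem \ref{nonconvex} the map $\eps_\lambda$ is ramified.
\end{exm}

Theorem \ref{nonconvex} concerns Haiman's choice of coefficients, and Theorem \ref{cells} is only a sufficient condition. We leave the following open.

\begin{quest}\label{quest}
Is there a non-convex diagram for which some other $2n$ of the coefficients $c^m_s$ are global coordinates? If neither $\lambda$ nor its transpose satisfies \eqref{star}, when is $U_\lambda$ an affine space?
\end{quest}

\end{document}
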